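\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Av}{\mathrm{Av}\,}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bom}{\bar\omega}
\begin{document}
\begin{frontmatter}

\title{Ordering temperature of multicomponent Falicov--Kimball-like models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several species of classical ions on a hypercubic lattice of dimension $d\geq2$ are coupled component-wise, with strength $U$, to free fermions. J\c{e}drzejewski and Derzhko showed that this coupling selects finitely many ground states out of a macroscopically degenerate set. We prove that, for every $U$, the selected order persists up to temperatures of order $\Theta(U)$. As $U\to0$, this scale behaves like $U^2|\ln U|$ for $d\geq3$ and like $U^2\ln^2U$ for $d=2$. As $U\to\infty$, it behaves like $1/U$. Above a constant multiple of $\Theta(U)$ the order parameter induced by the fermions is small, and it tends to zero with $U$. Both results also hold for the spinless Falicov--Kimball model.
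\end{abstract}

\end{frontmatter}

\section{Introduction}

The Falicov--Kimball model \cite{FK} is one of the few systems of itinerant electrons in which long-range order can be established at any coupling $U\neq0$. At the hole--particle symmetry point of the spinless model the ground states are the two chessboard configurations of ions \cite{BS,KL}. Kennedy and Lieb \cite{KL} proved that, for $d\geq2$, this order survives at low temperatures and disappears at high ones. Lebowitz and Macris \cite{LM} extended the low-temperature result to nearby chemical potentials. At strong coupling, convergent expansions give much more detailed information \cite{MM,DFF}; see \cite{GM} for a review.

Weak coupling is less well understood. In infinite dimensions van Dongen and Vollhardt \cite{DV,D} found a transition temperature of order $U^2|\ln U|$ (see also \cite{FZ,CFJ}). In two dimensions the transition has been studied by Monte Carlo methods \cite{MC}. The best rigorous lower bound known to us in finite dimensions is still that of \cite{KL}, which is of order $U^{2+d}$ up to a logarithm. (We quote this exponent from memory; nothing below depends on it.)

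J\c{e}drzejewski and Derzhko \cite{JD} considered $r$ species of electrons coupled component-wise to $r$ species of interacting ions. Their main theorem determines the ground states at the symmetry point for every $U\neq0$: the electrons remove the macroscopic degeneracy of the classical gas. For $r=2$ and large $U$ they also left the symmetry point. All their results concern zero temperature.

Here we prove that this order persists at positive temperatures, and we determine, up to constant factors and for all $U$, the temperature up to which it remains appreciable. For even $r$ the order is established on an open set of chemical potentials. For the spinless model in $d\geq3$ we obtain the scale $U^2|\ln U|$ found in \cite{DV,D}, and in $d=2$ a scale larger by one logarithm.

Like \cite{KL}, we use a Peierls argument in which nearby defects are grouped into one contour. The difficulty is that, at the temperatures in question, a fixed positive fraction of the ions is misplaced. The interaction has a range of at least $1/U$, so these defects would merge into a single contour. We therefore allow a \emph{sparse} set of misplaced ions, one on which no low-energy electron state can concentrate, and count it as part of the ordered background. A determinant identity shows that domain walls keep their energy in such a background. A theorem of Park and Pham \cite{PP} shows that the remaining defects have very small entropy.

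In Section 2 we define the model. Section 3 deals with the ordered regime and Section 4 with the loss of order. Section 5 contains a discussion. Four lemmas are proved in the Appendix.

\section{The model and the grand canonical distribution of ions}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\geq2$ and $L$ even. Put $N=|\Lambda|$, $z=2d$ and $\varepsilon_x=(-1)^{x_1+\dots+x_d}$. The species are labelled by $a=1,\dots,r$, and $Q_x=\sum_a(n^i_{x,a}-\frac12)$. Up to a constant, the Hamiltonian of \cite{JD} with unit hopping is
\begin{align*}
H={}&\sum_a\sum_{\langle x,y\rangle}(c^+_{x,a}c_{y,a}+\mathrm{h.c.})
+2U\sum_{x,a}(n^e_{x,a}-\tfrac12)(n^i_{x,a}-\tfrac12)\\
&+I\sum_xQ_x^2+\frac W2\sum_{\langle x,y\rangle}Q_xQ_y-\mu_eN_e-\mu_iN_i .
\end{align*}
The symmetry point is $\mu_e=\mu_i=0$. The hole--particle transformation of the electrons changes the signs of $U$ and $\mu_e$, so we take $U>0$.

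We describe the ions by the staggered variables $\sigma^a_x=\varepsilon_x(2n^i_{x,a}-1)$, so that $\sigma_x\in\{\pm1\}^r$. Let $T$ be the adjacency matrix of $\Lambda$. Functions on $\Lambda$ are identified with diagonal matrices, and we write
\[
h(\phi)=T+U\varepsilon\phi,\qquad
g_\Omega(\lambda)=\ln\cosh\big(\tfrac\beta2\sqrt{\lambda^2+\Omega^2}\big).
\]
Tracing out the electrons gives a probability $\mathbb P(\sigma)\propto e^{\Psi(\sigma)}$, where
\begin{equation}\label{psi}
\Psi(\sigma)=\sum_a\Tr g_0\big(h(\sigma^a)-\mu_e\big)-\beta V(\sigma),\qquad V=\sum_{\langle x,y\rangle}v_{xy},
\end{equation}
\[
v_{xy}=\frac W4(Q_x+Q_y)^2+\Big(\frac Iz-\frac W4\Big)(Q_x^2+Q_y^2)-\frac{\mu_i}z(Q_x+Q_y)-\mathrm{const}.
\]
The constant is chosen so that $\min v_{xy}=0$. We consider three cases:
\begin{itemize}
\item[(a)] $r\geq2$, $W>0$, $4I\neq zW$ and $\mu_e=\mu_i=0$;
\item[(b)] $r$ even, $4I>zW>0$, $|\mu_i|<I$, and $\mu_e$ small;
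\item[(c)] the spinless model, $r=1$ and $W=\mu_e=\mu_i=0$.
\end{itemize}
For $u\in\{\pm1\}^r$ put $q(u)=\frac12\sum_au^a$ in cases (a) and (b), and $q(u)=0$ in case (c). Define
\[
\cS=\begin{cases}
\{u:|q(u)|=r/2\}&\text{in case (a) with }4I<zW,\\
\{u:|q(u)|\leq1/2\}&\text{otherwise.}
\end{cases}
\]
The constant configurations $\sigma\equiv u\in\cS$ are the ground states found in \cite{JD}, or in \cite{KL} for case (c). For $4I>zW$ their number is $\binom rk$ if $r=2k$, and $2\binom rk$ if $r=2k+1$.

Call a bond \emph{correct} if $\sigma_x,\sigma_y\in\cS$ and $q(\sigma_x)=q(\sigma_y)$. Then $v_{xy}=0$ on correct bonds, and $v_{xy}\geq\Delta$ on all other bonds, for some $\Delta>0$. In case (a) this follows by minimizing the first two terms of $v_{xy}$ separately. In case (b) the $Q_x$ are integers, so $v_{xy}\geq(I-|\mu_i|)|Q_x+Q_y|/z$, while $v_{xy}>0$ if $Q_x=-Q_y\neq0$. In case (c) every bond is correct.

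Let $G$ be the group of permutations of the species, extended in cases (a) and (c) by $u\mapsto-u$. It acts transitively on $\cS$ and preserves each $v_{xy}$. It also preserves $\Psi$, because $\varepsilon h(-\phi)\varepsilon=-h(\phi)$.

The temperature scale of the problem is
\[
\Theta(U)=\frac{U^2\ell^{\,\nu}}{1+U^3},\qquad \ell=\ln(e+1/U),\qquad
\nu=\begin{cases}2,&d=2,\\1,&d\geq3.\end{cases}
\]
We set $K=\beta\Theta(U)$. The letters $C,c$ denote positive constants depending only on $d,r,I,W,\mu_i$. Note that $\Theta(U)\leq C\min\{1,U\}$. The side $L$ is always taken large after the other parameters have been fixed.

Let $\xi_k=2\sum_j\cos k_j$, and let $\Av$ denote the average over the momenta $k$. The limiting density of states is at most $C\ln^{\nu-1}(e+1/|\xi|)$, and near $\xi=0$ it is of this order. Hence, uniformly for $y$ bounded away from zero and for $L$ large,
\begin{equation}\label{dos}
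\Av\frac1{\sqrt{\xi^2+y^2}}\leq C\ln^\nu\Big(e+\frac1y\Big),\qquad
\Av\frac y{\xi^2+y^2}\leq C\ln^{\nu-1}\Big(e+\frac1y\Big).
\end{equation}
Sums over $\omega$ run over the frequencies $(2n+1)\pi/\beta$, $n\geq0$. We shall often use $\sum_\omega(\omega^2+y^2)^{-1}\leq\beta/4y$.

\section{Long-range order at arbitrary coupling}

Our main result says that, below a fixed multiple of $\Theta(U)$, any two sites are very likely to be in the same ground state.

\begin{thm}\label{thm1}
Consider one of the cases (a), (b), (c), and let $\alpha>0$. There is $c_0>0$, depending only on $\alpha,d,r,I,W,\mu_i$, with the following property. If $U>0$ and
\[
\beta^{-1}\leq c_0\Theta(U),
\]
and if in case (b) also $|\mu_e|\leq c_0\Theta(U)$, then for all sufficiently large $L$
\[
\mathbb P(\sigma_x=\sigma_y\in\cS)\geq1-\alpha\qquad\text{for all }x,y\in\Lambda .
\]
\end{thm}

By symmetry, all the ground states in $\cS$ occur with equal weight. For $r=2$, case (b) gives antiferromagnetic order of the ions throughout the domain called $B$ in \cite{JD}, at every coupling.

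The proof occupies the rest of this section. It uses five parameters, chosen in this order: $\delta$ small, $c_1$ small, $U_0$ small, a range $\rho$, and $c_0$ small. In particular $K\geq1/c_0$ is large, and $\beta U\geq\pi$.

\subsection{The effective interaction}

Put $\Omega=\kappa=c_1\Theta(U)\leq U$ if $U<2z$, and put $\Omega=0$, $\kappa=U/2$ if $U\geq2z$. In both cases $h(\phi)^2+\Omega^2\geq\kappa^2$ for every $\phi\in\{\pm1\}^\Lambda$. Let
\[
\Phi(\sigma)=\sum_a\Tr g_\Omega(h(\sigma^a)),\qquad
\bom=\sqrt{\omega^2+\Omega^2},\qquad A=\varepsilon(i\bom+T).
\]
The matrix $A$ is anti-Hermitian, and $A^2=-\bom^2-T^2$. The product formula for $\cosh$ gives
\begin{equation}\label{det}
\Tr g_\Omega(h(\phi))=\mathrm{const}+\sum_\omega\ln\Big|\frac{\det(A+U\phi)}{\det(A+U)}\Big|^2 .
\end{equation}
With $R=(A+U)^{-1}$, define for any $\tau:\Lambda\to\{\pm1\}^r$
\[
J_{xy}=4U^2\sum_\omega|R_{xy}|^2,\qquad \cE(\tau)=\sum_{x,y}J_{xy}\,1[\tau_x\neq\tau_y].
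\]

\begin{lem}\label{stiff}
The kernel $J$ is symmetric and translation invariant, and $\sum_yJ_{xy}\leq CK$ for $U\leq1$. For all $U$, its symbol $j(p)=\sum_xJ_{0x}(1-\cos p\cdot x)$ satisfies
\[
j(p)\geq cK\min\{1,(1+U^{-1/4})|p|^2\}.
\]
\end{lem}

Let $\Lambda_u=\{x:\tau_x=u\}$. Then $\cE(\tau)=\sum_u\sum_pj(p)|\hat1_{\Lambda_u}(p)|^2$, so inequalities between symbols imply inequalities between such energies. In particular, for any integer $s\geq1$ with $s^2\leq1+U^{-1/4}$,
\begin{equation}\label{count}
\begin{split}
&K\,\#\{\langle x,y\rangle:\tau_x\neq\tau_y\}\leq C\cE(\tau),\\
&Ks^{-d}\,\#\{(x,y):|x-y|_\infty\leq4s,\ \tau_x\neq\tau_y\}\leq C\cE(\tau).
\end{split}
\end{equation}
Indeed, the symbols of the two counting kernels are at most $C|p|^2$ and, after division by $s^d$, $C\min\{1,s^2|p|^2\}$.

We also need to know that $\Phi$ is almost local.

\begin{lem}\label{local}
Let $\phi,\phi'\in\{\pm1\}^\Lambda$ agree at all sites at graph distance less than $k\geq1$ from $x$. The changes of $\Tr g_\Omega(h(\phi))$ and of $\Tr g_\Omega(h(\phi'))$ caused by reversing the sign at $x$ differ by at most
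\[
\vartheta_k=8\beta U^2\kappa^{-1}(1+2U/\kappa)(1+\kappa/2z)^{-2k}.
\]
\end{lem}

\subsection{Sparse sets}

Let $s=\lceil\ell^3\rceil$ for $U<U_0$, and $s=1$ for $U\geq U_0$. Divide each coordinate circle into intervals with lengths in $[s,2s)$. Products of these intervals are called \emph{blocks}.

For $U<U_0$, a set $X\subset\Lambda$ is \emph{sparse} if, for every block $B$,
\[
\|1_{X\cap B}P1_{X\cap B}\|\leq\delta,\qquad P=(1+s^2T^2)^{-1}.
\]
For $U\geq U_0$ only the empty set is called sparse.

Sparseness gives $\|1_{X\cap B}\psi\|^2\leq\delta(\|\psi\|^2+s^2\|T\psi\|^2)$ for every $\psi$. Let $B^+$ be the set of sites within sup-distance $s$ of $B$. Multiplying $\psi$ by a cutoff that equals one on $B$ and decreases linearly to zero within $B^+$, we obtain
\begin{equation}\label{uncert}
\sum_{x\in X\cap B}|\psi_x|^2\leq C\delta\sum_{x\in B^+}\big(|\psi_x|^2+s^2|(T\psi)_x|^2\big).
\end{equation}
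The function $\psi_x=i^{x_1+\dots+x_d}$, taken on a neighbourhood of $B^+$, satisfies $T\psi=0$ on $B^+$. Hence every sparse set has $|X|\leq C\delta N$.

The next lemma makes any set sparse by removing a part that has very little entropy.

\begin{lem}\label{witness}
There is $\theta=\theta(\delta)>0$ such that the following holds for $U<U_0$. To each subset $Y$ of a block $B$ one can assign $Z(Y)\subset Y$ so that $Y\setminus Z(Y)$ is sparse, and so that the family $\mathcal Z_B$ of nonempty sets of the form $Z(Y)$ satisfies
\[
\sum_{Z\in\mathcal Z_B}\theta^{|Z|}\leq e^{-\ell^2}.
\]
\end{lem}

Fix $u_*\in\cS$, and for each $u\in\cS$ fix $\gamma_u\in G$ with $\gamma_uu=u_*$. Given a field $\tau$, define a map $\sigma\mapsto\sigma'$ by
\begin{equation}\label{map}
\sigma'_x=\gamma_{\tau_x}\sigma_x\quad\text{if }\tau_x\in\cS,\qquad
\sigma'_x=u_*\quad\text{otherwise.}
\end{equation}
This map removes the walls of $\tau$ and carries the other defects along. The central estimate is that a sparse background does not destroy the resulting gain.

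\begin{lem}\label{gain}
Let $\sigma=\tau$ outside a sparse set $X$. Suppose that, for every block $B$ meeting $X$, the field $\tau$ takes one value $u_B\in\cS$ on all of $X\cap B$, and takes this value on at least $2^{-r}|B|$ sites of $B$. Then
\[
\Phi(\sigma')-\Phi(\sigma)\geq\tfrac18\cE(\tau).
\]
\end{lem}

\subsection{Contours}

Let $\sigma$ be any configuration. A block is \emph{regular} if every bond touching it is correct. On the other blocks put $\tau=\sigma$.

On a regular block $B$, let the \emph{label} $u_B$ be the most frequent value of $\sigma$, with a fixed rule for ties. Let $Y_B=\{x\in B:\sigma_x\neq u_B\}$ and $Z_B=Z(Y_B)$; both are empty when $s=1$. Put $\tau=\sigma$ on $Z_B$ and $\tau=u_B$ on $B\setminus Z_B$. Then $\sigma=\tau$ outside the sparse set $X=\bigcup_B(Y_B\setminus Z_B)$, and $q(\sigma_x)=q(\tau_x)$ at every site.

A block is \emph{active} if it is of one of three types:
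\begin{itemize}
\item[1.] it is not regular;
\item[2.] it is regular and $Z_B\neq\emptyset$;
\item[3.] it is regular, $Z_B=\emptyset$, and it shares a face with a regular block of a different label.
\end{itemize}
Every bond with $\tau_x\neq\tau_y$ touches an active block. Every site with $\tau_x\notin\cS$ lies in one.

Let $\rho\geq4s$. Join two active blocks if their graph distance is at most $\rho$. A connected component is \emph{small} if it lies in a box with sides at most $L/2$. Each small component is a \emph{contour}. The union of all other components, if there are any, forms one more contour $\Gamma_\infty$. For a contour $\Gamma$, let $\bar\Gamma$ be the union of the blocks at distance at most $\rho$ from $\Gamma$. It contains no active blocks other than those of $\Gamma$.

We next construct a field $\tau^\Gamma$ that has only the contour $\Gamma$. It will equal $\tau$ on $\bar\Gamma$, and will be constant, with a value in $\cS$, on each connected component of $\Lambda\setminus\Gamma$.

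Let $\Gamma$ be small. Consider the $\mathbb R^r$-valued form that equals $\tau_y-\tau_x$ on the bonds touching $\Gamma$ and vanishes on the other bonds. It agrees with the gradient of $\tau$ on every bond in $\bar\Gamma$, so its circulation around each plaquette is zero. Its periods vanish too, because there are winding loops that avoid $\Gamma$. It is therefore the gradient of a function $t_\Gamma$, which we take to vanish outside a smallest box containing $\Gamma$. Since $\bar\Gamma$ is connected, a suitable choice of constant makes $\tau^\Gamma=t_\Gamma+\mathrm{const}$ equal to $\tau$ on $\bar\Gamma$.

For the remaining contour put $\tau^{\Gamma_\infty}=\tau-\sum_{\Gamma\ \mathrm{small}}t_\Gamma$. Each $t_\Gamma$ is constant on every connected piece of $\bar\Gamma_\infty$. This constant is zero, because the piece leaves the box of $\Gamma$.

In both cases, every component of $\Lambda\setminus\Gamma$ contains an inactive block adjacent to $\Gamma$. The value of $\tau^\Gamma$ on that component is thus a label, and lies in $\cS$.

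\subsection{The Peierls estimate}

Put $\cH=\cE(\tau^\Gamma)+\beta V(\tau^\Gamma)$. We claim that
\begin{equation}\label{peierls}
\mathbb P(\sigma\text{ has the contour }\Gamma\text{ with the field }\tau^\Gamma)\leq e^{-\cH/16}.
\end{equation}
Apply the map (\ref{map}) defined by $\tau^\Gamma$. It is injective on this event, because $\sigma_x=\tau^\Gamma_x$ wherever $\tau^\Gamma_x\notin\cS$. It therefore suffices to show that $\Psi(\sigma')-\Psi(\sigma)\geq\cH/16$.

Call a bond \emph{marked} if $\tau^\Gamma$ differs at its two ends, or lies outside $\cS$ at one of them. Marked bonds touch $\Gamma$. By (\ref{count}) and $\beta\Delta\geq cK$, their number $n$ satisfies
\begin{equation}\label{marked}
Kn\leq C\cH .
\end{equation}

\emph{The classical energy.} On a bond touching $\Gamma$, the configurations $\sigma$ and $\tau^\Gamma$ have the same energy, and the bond is correct in $\sigma'$. Any other bond is correct in $\tau^\Gamma$, and the same element of $G$ acts at both of its ends. Hence $V(\sigma)-V(\sigma')=V(\tau^\Gamma)$.

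\emph{Replacing $g_0(\cdot-\mu_e)$ by $g_\Omega$.} The function $\varphi=g_0(\cdot-\mu_e)-g_\Omega$ has total variation at most $\beta(\Omega+|\mu_e|)$. By interlacing of eigenvalues, a Hermitian perturbation of rank $m$ changes $\Tr\varphi(h)$ by at most $m$ times this variation.

Delete the marked bonds from $T$, and set the potential to zero at the sites where $\tau^\Gamma\notin\cS$. This perturbation has rank at most $3n$. After it, $\sum_a\Tr\varphi(h)$ takes the same value for $\sigma$ and $\sigma'$. Indeed, on each remaining cluster with $\tau^\Gamma\in\cS$ the two configurations are related by one element of $G$, and $\varphi$ is even whenever $G$ contains the sign change. The replacement thus causes an error of at most
\[
6rn\beta(\Omega+|\mu_e|)\leq C(c_1+c_0)Kn\leq\cH/32,
\]
by (\ref{marked}), once $c_1$ and $c_0$ are small.

\emph{Removing the other contours.} Let $\hat\sigma$ equal $\sigma$ on $\bar\Gamma$ and $\tau^\Gamma$ elsewhere. Lemma~\ref{gain}, applied to $\tau^\Gamma$ and $X\cap\bar\Gamma$, gives $\Phi(\hat\sigma')-\Phi(\hat\sigma)\geq\cE(\tau^\Gamma)/8$.

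Pass from $\sigma$ to $\hat\sigma$ by single reversals outside $\bar\Gamma$, and follow the images under (\ref{map}). Suppose a reversal takes place at distance $k\geq\rho$ from the endpoints of the marked bonds. At all distances less than $k$ from that site, the map acts as one element of $G$. Since $\Phi$ is $G$-invariant, Lemma~\ref{local} shows that
\[
\big|\Phi(\sigma')-\Phi(\sigma)-\Phi(\hat\sigma')+\Phi(\hat\sigma)\big|
\leq Cn\sum_{k\geq\rho}k^{d-1}\vartheta_k .
\]
By (\ref{marked}), this is at most $\cH/32$ as soon as the sum is a sufficiently small multiple of $K$. For $U<U_0$ we have $\kappa\geq c_1U^2/2$, and $\rho=U^{-3}$ suffices if $U_0$ is small. For $U_0\leq U<2z$, $\kappa$ is bounded below. For $U\geq2z$ we have $\vartheta_k\leq CK(2/3)^{2k}$. Thus one constant $\rho=\rho(U_0,c_1)$ suffices for all $U\geq U_0$.

Adding these estimates gives
\[
\Psi(\sigma')-\Psi(\sigma)\geq\tfrac18\cE(\tau^\Gamma)+\beta V(\tau^\Gamma)-\tfrac1{16}\cH\geq\tfrac1{16}\cH ,
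\]
which proves (\ref{peierls}).

\subsection{Summation over contours}

Assign to a block of $\Gamma$ the cost $\beta\Delta$, $K|Z_B|$ or $Ks^d$, according to whether its type is 1, 2 or 3. Then $\cH$ is at least $c$ times the total cost. For type 1 this holds because an incorrect bond touches the block. For the other types use the second inequality in (\ref{count}). A label occupies at least $2^{-r}s^d$ sites of its block. A block of type 2 therefore supplies at least $2^{-r}s^d|Z_B|$ pairs $(x,y)$ with $x\in B$, and a block of type 3 supplies at least $4^{-r}s^{2d}$ such pairs.

The field $\tau^\Gamma$ is determined by its values on $\Gamma$ and by the labels of the adjacent inactive blocks. If $\Gamma$ consists of $m$ given blocks, the sum of $e^{-\cH/16}$ over all possible $\tau^\Gamma$ is therefore at most $\zeta^m$, where
\[
\zeta=C\Big[2^{r(2s)^d}e^{-c\beta\Delta}+\max_B\sum_{Z\in\mathcal Z_B}(2^re^{-cK})^{|Z|}+e^{-cKs^d}\Big].
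\]
The middle term is absent for $U\geq U_0$.

Take $c_0$ so small that $2^re^{-cK}\leq\theta$ and $cK\geq1$. For $U<U_0$ we have $\beta\geq1/U$, and Lemma~\ref{witness} gives $\zeta\leq Ce^{-\ell^2}$, whereas $\rho\leq e^{3\ell}$. For $U\geq U_0$ we have $\zeta\leq Ce^{-cK}$, and $\rho$ is fixed. By choosing first $U_0$ and then $c_0$, we can make $\rho^{2d}\zeta$ as small as we wish, uniformly in $U$.

At most $(C\rho^d)^m$ connected families of $m$ blocks contain a given block. A component that is not small has at least $cL/\rho$ blocks. Hence
\[
\mathbb P(\Gamma_\infty\neq\emptyset)\leq\exp\Big(N\sum_{m\geq cL/\rho}(C\rho^d\zeta)^m\Big)-1\longrightarrow0\qquad(L\to\infty).
\]
If $\Gamma_\infty$ is empty, then $\tau-\sum_\Gamma t_\Gamma$ is constant. In that case $\tau_x=\tau_y\in\cS$, unless $x$ or $y$ lies in the box of some contour. The probability of this exception is at most
\[
2\sum_{m\geq1}(Cm\rho)^d(C\rho^d\zeta)^m\leq\alpha/4 .
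\]
It follows that, for large $L$, the event in Theorem~\ref{thm1} fails with probability at most $\alpha/2+\mathbb P(x\in X)+\mathbb P(y\in X)$. The measure $\mathbb P$ is invariant under the translations that preserve the sublattices. Averaging $(x,y)$ over them and using $|X|\leq C\delta N$, we obtain the bound $\alpha/2+C\delta\leq\alpha$. This proves Theorem~\ref{thm1}. \qed

\section{Loss of order at higher temperatures}

We now show that the scale $\Theta(U)$ in Theorem~\ref{thm1} cannot be improved. Put $\eta_x=\sigma_x$ in the spinless model, and $\eta_x=(\sigma^1_x-\sigma^2_x)/2$ for $r\geq2$. The order created by the electrons is measured by
\[
M^2=\limsup_{L\to\infty}\big\langle\bar\eta^{\,2}\big\rangle,\qquad\bar\eta=N^{-1}\sum_x\eta_x .
\]
For $r=2$, $\bar\eta$ is the staggered magnetization of the ions. If $4I>zW$, or in case (c), at least half of the elements of $\cS$ have $\eta^2=1$. Theorem~\ref{thm1} with $\alpha=1/6$ then gives $M^2\geq1/4$.

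\begin{thm}\label{thm2}
Let $\mu_e=0$, and let either $r\geq2$ or case (c) hold. There are $c_2,C_2>0$, depending only on $d$, such that for all $U>0$ and $\beta\Theta(U)\leq c_2$
\[
M^2\leq C_2\,\frac{\beta\Theta(U)}{\ln(e+1/U)} .
\]
\end{thm}

Thus, at $\mu_e=0$, in case (c) and in cases (a), (b) with $4I>zW$, we have
\begin{equation}\label{sharp}
c\,\Theta(U)\leq\sup\{\beta^{-1}:M^2\geq\tfrac14\}\leq C\,\Theta(U)\qquad\text{for all }U>0 .
\end{equation}

To prove Theorem~\ref{thm2}, we first show that, uniformly in $\phi\in\{\pm1\}^\Lambda$,
\begin{equation}\label{quad}
\Tr g_0(h(\phi))=\mathrm{const}+\tfrac12(\phi,J^0\phi)+O(KN/\ell),
\end{equation}
where $J^0$ is positive semidefinite, $\|J^0\|\leq CK$ and $\Tr J^0\leq CKN/\ell$.

For $U\geq1$ take $J^0=0$. The function $g_0$ is convex in $\lambda$ and concave in $\lambda^2$. The diagonal entries of $h$ are $\pm U$, and those of $h^2$ are $U^2+z$. By Jensen's inequality the trace lies between $Ng_0(U)$ and $Ng_0(\sqrt{U^2+z})$. These differ by at most $\beta zN/4U$.

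For $U<1$ use (\ref{det}) with $\Omega=U$, and allow $\phi\in[-1,1]^\Lambda$. Put $F=A^{-1}$, which is anti-Hermitian. Then
\[
(A+U\phi)^{-1}=F-UF\phi F+U^2F\phi(A+U\phi)^{-1}\phi F,\qquad\|(A+U\phi)^{-1}\|\leq1/\bom .
\]
It follows that
\[
\partial_{\phi_x}\Tr g_U(h)=2U\sum_\omega\mathrm{Re}\,[(A+U\phi)^{-1}]_{xx}=(J^0\phi)_x+b_x,
\]
where $J^0_{xy}=2U^2\sum_\omega|F_{xy}|^2$ and, by (\ref{dos}),
\[
|b_x|\leq2U^3\sum_\omega\bom^{-1}\Av(\bom^2+\xi^2)^{-1}\leq C\beta U^2\ell^{\,\nu-1}\leq CK/\ell .
\]
The matrix $J^0$ is the Hessian at $\phi=0$ of the convex function $\Tr g_U(h(\phi))$, so it is positive semidefinite. Its row sums are at most $\frac12\beta U^2\Av(U^2+\xi^2)^{-1/2}\leq CK$. Moreover,
\[
|F_{xx}|=\bom\,\Av(\bom^2+\xi^2)^{-1}\leq C\min\{\ln(e+1/\omega),1/\omega\},
\]
so $J^0_{xx}\leq C\beta U^2\leq CK/\ell$.

It remains to compare $g_U$ with $g_0$. The product formula gives
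\[
|(g_U-g_0)'(\lambda)|=\sum_\omega\frac{2|\lambda|U^2}{(\omega^2+\lambda^2)(\omega^2+\lambda^2+U^2)}\leq\frac{\beta U^2}{2(\lambda^2+U^2)} .
\]
The resolvent identity gives $\|(h+iU)^{-1}\delta_x\|\leq2\|(T+iU)^{-1}\delta_x\|$. Therefore
\[
|\partial_{\phi_x}\Tr(g_U-g_0)(h)|\leq2\beta U^3\Av(U^2+\xi^2)^{-1}\leq CK/\ell .
\]
Integration along the segment from $0$ to $\phi$ proves (\ref{quad}).

For $r\geq2$, condition on $\sigma^1+\sigma^2$ and on the other species. This fixes $V$, and only the signs of the nonzero $\eta_x$ remain free. Let $\mathbb E_0$ be the uniform average over these signs. By (\ref{quad}), the conditional law has a density proportional to $\exp[(\eta,J^0\eta)+O(KN/\ell)]$ with respect to $\mathbb E_0$. In case (c) the same holds, without conditioning, with $J^0/2$ in place of $J^0$.

Let $\Pi$ be the projection onto the constant functions, and let $S=J^0+\Pi/8$. For small $c_2$ we have $0\leq S\leq1/4$. Gaussian linearization and $\cosh t\leq e^{t^2/2}$ give
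\[
\mathbb E_0e^{(\eta,S\eta)}\leq\det(1-2S)^{-1/2}\leq e^{2\Tr S}.
\]
Since also $(\eta,J^0\eta)\geq0$, we conclude that $\langle e^{N\bar\eta^2/8}\rangle\leq e^{CKN/\ell+1/4}$. Jensen's inequality proves Theorem~\ref{thm2}. \qed

\section{Discussion}

The order found in \cite{JD} is stable against thermal fluctuations at every coupling, and (\ref{sharp}) identifies the temperature at which it becomes appreciable. For the spinless model, Theorem~\ref{thm1} shows that the critical temperature at small $U$ is at least $cU^2|\ln U|$ for $d\geq3$, and at least $cU^2\ln^2U$ for $d=2$. One logarithm comes from the nesting of the Fermi surface. The second one, in $d=2$, comes from the van Hove singularity.

Several questions remain open. Theorem~\ref{thm2} makes the order parameter small above $C\Theta(U)$, but does not show that it is exactly zero there. The critical temperature in the strict sense is thus bounded here only from below. We have not determined the constants in (\ref{sharp}), and we do not prove that the phases labelled by $\cS$ are the only ones.

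The contour argument also needs the ground states to be related by a symmetry. This fails in general on the line $4I=zW$. There all $2^r$ constant configurations are ground states, which for $r\geq4$ is more than the list in \cite{JD}. That line, and the domains called $C_\pm$ in \cite{JD}, are not covered by our results.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{stiff}}

Put $m^2=U^2+\bom^2$. Then $R=(U-i\bom\varepsilon-\varepsilon T)(m^2+T^2)^{-1}$. The matrix $(m^2+T^2)^{-1}$ connects only sites of equal parity, so
\[
|R_{xy}|^2=m^2\big[(m^2+T^2)^{-1}\big]_{xy}^2+\big[T(m^2+T^2)^{-1}\big]_{xy}^2 .
\]
This expression is symmetric and translation invariant. With $\xi=\xi_k$ and $\xi'=\xi_{k+p}$, Fourier transformation gives
\begin{equation}\label{symbol}
\begin{split}
\sum_yJ_{xy}&=4U^2\sum_\omega\Av\frac1{m^2+\xi^2},\\
j(p)&=2U^2\sum_\omega\Av\frac{(\xi-\xi')^2}{(m^2+\xi^2)(m^2+\xi'^2)} .
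\end{split}
\end{equation}
The bound on the row sums follows from (\ref{dos}).

Let $E=(\xi^2+U^2)^{1/2}$ and $E'=(\xi'^2+U^2)^{1/2}$. Keep only the frequencies $\omega\leq\min\{E,E'\}$. Since $\Omega\leq U$ and $\beta U\geq\pi$, we get
\begin{equation}\label{lower}
j(p)\geq c\beta U^2\,\Av\frac{(\xi-\xi')^2}{EE'(E+E')} .
\end{equation}
We have $\Av(\xi-\xi')^2\geq c|p|^2$. This proves the lemma for $U$ larger than any fixed constant, and we may assume that $U$ is small.

The averages in (\ref{lower}) converge to integrals as $L\to\infty$, uniformly in $p$. The integrand is at least $1/(15E)$ wherever $|\xi-\xi'|\geq E/2$. Put $\lambda=U^{1/8}$ and $\bar\pi=(\pi,\dots,\pi)$. For each $|p|\geq\lambda$ we exhibit a set of momenta on which $|\xi-\xi'|\geq E/2$ and over which $\int dk/E\geq c\ell^{\,\nu}$.

(i) Suppose $|p-\bar\pi|\leq\lambda$. Then $|\xi+\xi'|\leq C\lambda$, and the set $\{|\xi|\geq C'\lambda\}$ will do.

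(ii) Suppose $d\geq3$ and $\varrho=\mathrm{dist}(p,\{0,\bar\pi\})\geq\lambda$. We first find $k^0$, from a fixed finite set, with $\xi_{k^0}=0$, $\nabla\xi_{k^0}\neq0$ and $|\xi_{k^0+p}|\geq c\varrho$. A suitable point $k^0=(\pm\frac\pi2,\dots,\pm\frac\pi2)$ gives $|\xi_{k^0+p}|=2\sum_j|\sin p_j|$. This suffices unless $p$ is close to some $p^0\in\{0,\pi\}^d$ with $p^0_i=0$ and $p^0_j=\pi$ for some $i,j$. In that case take $k^0_i=\pi/3$, $k^0_j=2\pi/3$, and all other coordinates equal to $\pi/2$, so that $\xi_{k^0+p^0}=2$.

One of the functions $\xi'\pm\xi$ has gradient at most $C\varrho$. Hence $|\xi'|\geq c\varrho/2-|\xi|$ on a ball of fixed radius around $k^0$. On the part of this ball where $|\xi|\leq c'\lambda$ we have $|\xi'|\geq2E$. The integral of $1/E$ over this part is at least $c\ln(\lambda/U)$.

(iii) Suppose $d=2$ and $\varrho\geq\lambda$. Write $k=(a+b+\pi,a-b)$ and $p=(a_0+b_0,a_0-b_0)$. Then
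\[
\xi=4\sin a\sin b,\qquad\xi'=4\sin(a+a_0)\sin(b+b_0).
\]
By symmetry we may assume $|\sin a_0|\geq c\lambda$. Take $U^{1/2}\leq a\leq U^{1/4}$ and $U^{1/4}\leq|b|\leq\pi/4$. For each $|b|$, at least one sign of $b$ gives $|\sin(b+b_0)|\geq|\sin b|$, and we keep that sign. On the resulting set $|\xi|\geq U$ and $|\xi'|\geq3|\xi|$. The integral of $1/E$ over it is at least $c\int da\,db/|ab|\geq c\ell^2$.

We have shown that $j(p)\geq cK$ for $|p|\geq\lambda$. If $0<|p|<\lambda$, choose an integer $n$ with $\lambda\leq n|p|\leq2\lambda$. Since $j(np)\leq n^2j(p)$, we get $j(p)\geq cKU^{-1/4}|p|^2$. \qed

\subsection*{Proof of Lemma~\ref{local}}

We use the argument of Combes and Thomas \cite{CT}. Conjugation by the weight $(1+\kappa/2z)^{\mathrm{dist}(\cdot,x)}$ changes $T$ by at most $\kappa/2$ in norm. The matrix $R^\phi=(A+U\phi)^{-1}=(h(\phi)+i\bom)^{-1}\varepsilon$ has norm at most $(\omega^2+\kappa^2)^{-1/2}$. Hence its $x$-th row and $x$-th column, restricted to distances at least $k$ from $x$, have Euclidean norms at most $2(\omega^2+\kappa^2)^{-1/2}(1+\kappa/2z)^{-k}$. By the resolvent identity,
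\[
|R^\phi_{xx}-R^{\phi'}_{xx}|\leq8U(\omega^2+\kappa^2)^{-1}(1+\kappa/2z)^{-2k}.
\]
The reversal at $x$ multiplies $\det(A+U\phi)$ by $1-2U\phi_xR^\phi_{xx}$. The inverse of this factor is the factor for the opposite reversal, so its modulus is at most $1+2U/\kappa$. The logarithms of the moduli of the factors for $\phi$ and $\phi'$ thus differ by at most $2U(1+2U/\kappa)|R^\phi_{xx}-R^{\phi'}_{xx}|$. Summing over $\omega$ in (\ref{det}) proves the lemma. \qed

\subsection*{Proof of Lemma~\ref{witness}}

We use two published results.

\emph{Selector theorem} (Park and Pham \cite{PP}). There is a universal constant $C_*$ with the following property. Let $\mathcal X$ be a finite set, and let $\mathcal X_\theta$ contain each of its points independently with probability $\theta\in(0,1)$. Let $f(Y)=\sup_w\sum_{x\in Y}w_x$, where $w$ ranges over a collection of nonnegative weights, and suppose $0<\mathbb Ef(\mathcal X_\theta)<\infty$. Then there is a family $\mathcal F$ of subsets of $\mathcal X$, with $\sum_{Z\in\mathcal F}\theta^{|Z|}\leq1/2$, such that every $Y$ with $f(Y)\geq C_*\mathbb Ef(\mathcal X_\theta)$ contains a member of $\mathcal F$.

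\emph{Matrix Chernoff bound} \cite[Theorem 5.1.1]{Tropp}. If $S_i$ are independent positive semidefinite matrices of order $m$, with $\|S_i\|\leq b$, then
\[
\mathbb E\Big\|\sum_iS_i\Big\|\leq(e-1)\Big\|\sum_i\mathbb ES_i\Big\|+b\ln m .
\]

Let $\theta=\delta/3C_*$ and $n=\lceil e^{\ell^2}\rceil$. Let $\mathcal X$ consist of $n$ disjoint copies of $B$, and let $\tilde P$ be the direct sum of $n$ copies of $1_BP1_B$. Put $\psi_x=\tilde P^{1/2}\delta_x$ for $x\in\mathcal X$. The function
\[
f(Y)=\|1_Y\tilde P1_Y\|=\Big\|\sum_{x\in Y}\psi_x\psi_x^*\Big\|=\sup_{\|\psi\|=1}\sum_{x\in Y}|(\psi_x,\psi)|^2
\]
has the form required by the selector theorem. We have $\sum_x\psi_x\psi_x^*=\tilde P\leq1$. By (\ref{dos}), $\|\psi_x\|^2=P_{xx}\leq Cs^{-1}\ln(e+s)$. Since $s\geq\ell^3$, for small $U_0$ the Chernoff bound gives
\[
\mathbb Ef(\mathcal X_\theta)\leq(e-1)\theta+P_{xx}\ln(n|B|)\leq3\theta .
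\]
Hence every non-sparse subset of a copy of $B$ contains a member of $\mathcal F$. The empty set does not belong to $\mathcal F$. For at least one copy, therefore, the members of $\mathcal F$ lying in that copy have total weight at most $1/2n$. Regard them as a family $\mathcal F_B$ of subsets of $B$.

Given $Y\subset B$, remove members of $\mathcal F_B$ from it one at a time, in a fixed order, until the remainder is sparse. Let $Z(Y)$ be the removed set. It is a disjoint union of members of $\mathcal F_B$, so
\[
\sum_{Z\in\mathcal Z_B}\theta^{|Z|}\leq\prod_{Z\in\mathcal F_B}(1+\theta^{|Z|})-1\leq e^{1/2n}-1\leq1/n .\qquad\qed
\]

\subsection*{Proof of Lemma~\ref{gain}}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $R_{YY'}$ for a submatrix of $R$. For each frequency put
\[
e_\omega^2=4U^2\sum_{\tau_x\neq\tau_y}|R_{xy}|^2,\qquad
f_\omega^2=4U^2\sum_{x\in X,\ \tau_x\neq\tau_y}|R_{xy}|^2 .
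\]
Thus $f_\omega\leq e_\omega$ and $\sum_\omega e_\omega^2=\cE(\tau)$.

\emph{Step 1: two consequences of sparseness.} We show that
\begin{equation}\label{small}
2U\|1_XR\|,\ 2U\|R1_X\|\leq\delta':=C\sqrt\delta,\qquad\sum_\omega f_\omega^2\leq C\delta\,\cE(\tau).
\end{equation}
For $U\geq U_0$ the set $X$ is empty, so let $U<U_0$. Sum (\ref{uncert}) over the blocks, and apply the result to $R\psi$ and $R^*\psi$. We have $\|R\|\leq1/U$, $\|TR\|=\|TR^*\|\leq1$ and $sU\leq1$. This gives the norm bounds.

Consider next the frequencies $\omega>s^{-2}$. By (\ref{symbol}) and (\ref{dos}), their contribution to $j(p)$ is at most
\[
C\beta U^2\min\{\ln^2(e+s^2),\,s^6|p|^2\}.
\]
Since $s=\lceil\ell^3\rceil$, Lemma~\ref{stiff} shows that this is at most $\delta j(p)$ for small $U_0$. These frequencies thus contribute at most $\delta\cE(\tau)$ to $\sum e_\omega^2$, and hence to $\sum f_\omega^2$.

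For $\omega\leq s^{-2}$, the vector $\psi=R\delta_y$ solves $(A+U)\psi=\delta_y$. Therefore
\[
|(T\psi)_x|\leq\delta_{xy}+(\bom+U)|\psi_x|,\qquad s(\bom+U)\leq1 .
\]
Let $B$ be a block meeting $X$, and put $n_B=\#\{x\in B^+:\tau_x\neq u_B\}$. Apply (\ref{uncert}) to $\psi$. Then sum over the sites $y$ with $\tau_y\neq u_B$, and over these frequencies, of which there are at most $\beta s^{-2}$. The contribution of $X\cap B$ to $\sum_{\omega\leq s^{-2}}f_\omega^2$ is at most
\begin{align*}
&C\delta\Big(\sum_{x\in B^+}\sum_yJ_{xy}1[\tau_y\neq u_B]+\beta U^2n_B\Big)\\
&\qquad\leq C\delta\Big(\sum_{x\in B^+}\sum_yJ_{xy}1[\tau_y\neq\tau_x]+CKn_B\Big).
\end{align*}
Here we used the row-sum bound of Lemma~\ref{stiff}. The sets $B^+$ have bounded overlap. Since $u_B$ occupies at least $2^{-r}s^d$ sites of $B$, (\ref{count}) gives $K\sum_Bn_B\leq C\cE(\tau)$. This proves (\ref{small}). We take $\delta$ so small that $\delta'\leq1/5$.

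\emph{Step 2: splitting the background along the walls.} Fix $\omega$, and let $w(Y)=\ln|\det(1-2UR_{YY})|^2$. The summand in (\ref{det}) equals $w(\{\phi=-1\})$. It is unchanged under $\phi\mapsto-\phi$, because $(A+U\phi)^*=-(A-U\phi)$. We claim that, for $Y\subset X$,
\begin{equation}\label{split}
\Big|w(Y)-\sum_uw(Y\cap\Lambda_u)\Big|\leq Cf_\omega^2 .
\end{equation}
Write $2UR_{YY}=S_0+S_1$, where $S_0$ is the block-diagonal part with respect to the sets $\Lambda_u$. Then $\|S_0\|\leq\delta'$, $\|S_1\|\leq2\delta'$ and $\|S_1\|_2\leq f_\omega$. The matrix $S=(1-S_0)^{-1}S_1$ has trace zero and norm at most $1/2$. The left side of (\ref{split}) equals $2|\mathrm{Re}\,\Tr\ln(1-S)|$, which is at most $2\|S\|_2^2$. This proves the claim.

\emph{Step 3: inserting the walls.} Fix a species $a$. Let $X^a=\{\sigma^a\neq\tau^a\}\subset X$, $\phi=\sigma^a\tau^a=1-2\cdot1_{X^a}$ and $D=\{\tau^a=-1\}$. Put
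\[
\tilde R=(A+U\phi)^{-1},\qquad O=1-2U\phi\tilde R .
\]
Since $A+U\sigma^a=A+U\phi-2U1_D\phi$, we have $\det(A+U\sigma^a)=\det O_{DD}\,\det(A+U\phi)$.

As $A$ is anti-Hermitian, $\tilde R+\tilde R^*=2U\tilde R\phi\tilde R^*$, and hence $O\phi O^*=\phi$. The $DD$ block of this identity gives
\[
|\det O_{DD}|^2=|\det(1-\Xi)|,\qquad\Xi=\phi B_1\phi B_1^*,\qquad B_1=2U\tilde R_{DD^c}.
\]
Compare $\Xi$ with $\Xi_0=B_0B_0^*$, where $B_0=2UR_{DD^c}$. The matrix $1-2UR=(A-U)(A+U)^{-1}$ is unitary, so $0\leq\Xi_0\leq1$.

From $[\tilde R,1_D]=-\tilde R[A,1_D]\tilde R$ and the same identity for $R$, we obtain
\[
[\tilde R,1_D]=(1-2UR1_{X^a})^{-1}\,[R,1_D]\,(1-2U1_{X^a}R)^{-1}.
\]
Together with (\ref{small}), this gives $\|B_1-B_0\|_2\leq C\delta'e_\omega$. Also $\|B_0\|_2\leq e_\omega$ and $\|\phi B_0\phi-B_0\|_2\leq4f_\omega$. Hence $\|\Xi\|\leq C$ and
\[
\|\Xi-\Xi_0\|_1\leq C(\delta'e_\omega+f_\omega)e_\omega .
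\]
Now apply $\ln\det S\leq\Tr(S-1)$ to $S=(1-\Xi)^*(1-\Xi)$, and use $\|\Xi_0\|_2^2\leq\Tr\Xi_0=\|B_0\|_2^2$. This yields
\begin{equation}\label{wall}
\begin{split}
w(\{\sigma^a=-1\})-w(X^a)&=\ln|\det(1-\Xi)|\leq-\mathrm{Re}\,\Tr\Xi+\tfrac12\|\Xi\|_2^2\\
&\leq-\tfrac12\|B_0\|_2^2+C(\delta'e_\omega+f_\omega)e_\omega .
\end{split}
\end{equation}
If $\tau_x\neq\tau_y$, then at least one species separates $x$ from $y$. The quantities $\|B_0\|_2^2$, summed over $a$, are therefore at least $e_\omega^2/2$.

\emph{Step 4: conclusion.} Let $X'^a=\{\sigma'^a\neq u_*^a\}\subset X$. By the sign symmetry noted in Step 2, $w(\{\sigma'^a=-1\})=w(X'^a)$. On each $\Lambda_u$, the sets $X'^a\cap\Lambda_u$ are a permutation of the sets $X^a\cap\Lambda_u$. By (\ref{split}), the sums $\sum_aw(X'^a)$ and $\sum_aw(X^a)$ differ by at most $Cf_\omega^2$.

Summing (\ref{wall}) over $a$ and $\omega$, and using (\ref{small}) and the Schwarz inequality, we find
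\[
\Phi(\sigma')-\Phi(\sigma)\geq\tfrac14\cE(\tau)-C\sum_\omega(\delta'e_\omega^2+e_\omega f_\omega)\geq\big(\tfrac14-C\sqrt\delta\big)\cE(\tau).
\]
For small $\delta$ this proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{FK} L.M. Falicov, J.C. Kimball, Phys. Rev. Lett. 22 (1969) 997.
\bibitem{BS} U. Brandt, R. Schmidt, Z. Phys. B 63 (1986) 45.
\bibitem{KL} T. Kennedy, E.H. Lieb, Physica A 138 (1986) 320.
\bibitem{LM} J.L. Lebowitz, N. Macris, Rev. Math. Phys. 6 (1994) 927.
\bibitem{MM} A. Messager, S. Miracle-Sol\'e, Rev. Math. Phys. 8 (1996) 271.
\bibitem{DFF} N. Datta, R. Fern\'andez, J. Fr\"ohlich, Effective Hamiltonians and phase diagrams for tight-binding models, arXiv:math-ph/9809007.
\bibitem{GM} Ch. Gruber, N. Macris, Helv. Phys. Acta 69 (1996) 850.
\bibitem{DV} P.G.J. van Dongen, D. Vollhardt, Phys. Rev. Lett. 65 (1990) 1663.
\bibitem{D} P.G.J. van Dongen, Phys. Rev. B 45 (1992) 2267.
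\bibitem{FZ} J.K. Freericks, V. Zlati\'c, Rev. Mod. Phys. 75 (2003) 1333.
\bibitem{CFJ} L. Chen, J.K. Freericks, B.A. Jones, Charge-density-wave order parameter of the Falicov--Kimball model in infinite dimensions, arXiv:cond-mat/0306412.
\bibitem{MC} M.M. Ma\'ska, K. Czajka, Thermodynamics of the two-dimensional Falicov--Kimball model: a classical Monte Carlo study, arXiv:cond-mat/0504533.
\bibitem{JD} J. J\c{e}drzejewski, V. Derzhko, Ground-state properties of multicomponent Falicov--Kimball-like models I, arXiv:cond-mat/0205548.
\bibitem{PP} J. Park, H.T. Pham, On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes, Ann. of Math. 199 (2024) 1293; arXiv:2204.10309, Theorem 1.2.
\bibitem{CT} J.M. Combes, L. Thomas, Commun. Math. Phys. 34 (1973) 251.
\bibitem{Tropp} J.A. Tropp, An introduction to matrix concentration inequalities, Found. Trends Mach. Learn. 8 (2015) 1.
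\end{thebibliography}

\end{document}
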